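\documentclass[12pt]{amsproc}
\usepackage{amssymb,hyperref}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\DeclareMathOperator\aut{aut}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\coinv{coinv}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\tr{tr}
\newcommand\Fq{\mathbf F_q}
\newcommand\ZZ{\mathbf Z}
\newcommand\mm{\mathfrak m}
\newcommand\OO{\mathcal O}
\newcommand\RR{\mathcal R}

\title[Splitting subspaces and LLT polynomials]{Splitting subspaces, matrix pencils and a finite field interpretation of LLT polynomials}
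\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Splitting subspaces, finite fields, LLT polynomials, Hall-Littlewood functions, matrix pencils}

\begin{document}
\begin{abstract}
For any operator $T$ on a finite vector space, we count the flags satisfying $TW_k\subset W_{k+1}$ according to their graded Jordan type. The answer is a scalar product with an LLT polynomial. It extends the known formulas for splitting subspaces and subspace profiles, and gives the joint distribution of the dimensions of all the sums $W+\dots+T^kW$ and all the intersections $W\cap\dots\cap T^{-k}W$. We then replace $T$ by an arbitrary matrix pencil and count subpencils with prescribed Kronecker invariants. A special case solves a problem of Ram on partially defined linear maps.
\end{abstract}
\maketitle

\section{Introduction}
Fix a prime power $q$ and an operator $T$ on an $n$-dimensional vector space $V$ over $\Fq$. When $n=md$, a subspace $W$ of dimension $m$ is called \emph{$T$-splitting} if $V=W\oplus TW\oplus\dots\oplus T^{d-1}W$. For $d=2$, Prasad and Ram \cite{PR} showed that there are
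\begin{equation}\label{eq:PR}
q^{\binom m2}\sum_{j=0}^{2m}(-1)^jX_j^Tq^{\binom{m-j+1}2}
\end{equation}
such subspaces, where $X_j^T$ counts the invariant subspaces of dimension $j$.

Ram \cite{R1} extended this to every $d$. More generally, he counted subspaces by their \emph{profile}, the sequence of dimensions of the sums $W+TW+\dots+T^kW$, settling a problem of Bender, Coley, Robbins and Rumsey \cite{BCRR}. In \cite{R2} he counted subspaces by the similarity class of the restriction $T|_W:W\to V$, which records the dimensions of the intersections $W\cap T^{-1}W\cap\dots\cap T^{-k}W$. These results treat the sums or the intersections, but not both at once. We count objects that carry all of this dimension data and more.

A \emph{Hessenberg flag} is an increasing sequence $(W_k)_{k\in\ZZ}$ of subspaces such that $TW_k\subset W_{k+1}$, with $W_k=0$ for $k\ll0$ and $W_k=V$ for $k\gg0$. Then $T$ induces an operator $\bar T$ of degree one on $\gr V=\bigoplus_kW_k/W_{k-1}$. Each chain in a homogeneous Jordan basis for $\bar T$ occupies a \emph{segment} $[s,s']$ of consecutive degrees. The multiset $\mm$ of these segments is the \emph{type} of the flag. Let $\sigma^T(\mm)$ be the number of Hessenberg flags of type $\mm$. Splitting subspaces correspond to $m$ copies of $[1,d]$, and the profiles of subspaces that generate $V$ correspond to types whose segments all begin at $1$.

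For a weak composition $\alpha$ of $n$, let $X^T_\alpha$ count the flags of invariant subspaces whose successive quotients have dimensions $\alpha_1,\alpha_2,\dots$. Following \cite{R1}, form the symmetric function $F_T=\sum_\alpha X_\alpha^Tx^\alpha$. Write $\langle\,,\rangle$ for the Hall scalar product and $\theta$ for the self-adjoint automorphism of the ring of symmetric functions given by $\theta p_k=(q^k-1)p_k$.

A \emph{filling} of a finite set $S$ of real numbers is a map $f:S\to\ZZ_{>0}$ such that $f(u)\le f(u+1)$ whenever $u,u+1\in S$. Put
\begin{gather*}
\coinv(f)=\#\{(u',u)\in S^2\mid u'<u<u'+1,\ f(u')\le f(u)\},\\
L_S=\sum_fq^{\coinv(f)}\prod_{u\in S}x_{f(u)}.
\end{gather*}
Number the segments $\Delta_i=[s_i,s_i']$, $1\le i\le r$, of $\mm$ so that the pairs $(s_i',s_i)$ increase weakly in lexicographic order. Set $L_\mm=L_S$ for $S=\{k+\frac i{r+1}\mid k\in\Delta_i\}$. Up to $q\mapsto q^{-1}$ and a power of $q$, this is the Lascoux-Leclerc-Thibon (LLT) polynomial of a tuple of rows \cite{LLT,HHL}. Finally, for any multiset $\mm$, let $\gamma_\mm$ be the product of $(q-1)(q^2-1)\dotsm(q^k-1)$ over the multiplicities $k$ of its distinct elements.

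\begin{theorem*}
For every operator $T$ on $\Fq^n$ and every multiset $\mm$ of segments of total size $n$,
\[
\sigma^T(\mm)=\frac{\langle F_T,\theta L_\mm\rangle}{\gamma_\mm}.
\]
\end{theorem*}

Along the way we count block Krylov sequences by rank profile, for every shifted ordering of their vectors (Theorem~\ref{th:krylov}). The joint distribution of the sums and intersections above is given by a single skew Hall-Littlewood function (Theorem~\ref{th:twosided}). If the characteristic polynomial of $T$ splits, we determine exactly which types occur (Theorem~\ref{th:exist}). We do not have such a criterion for general $T$.

In Section~\ref{sec:pencils} the operator is replaced by an arbitrary, possibly singular, pencil. Theorem~\ref{th:pencil} counts its subpencils when both the subpencil and the quotient have prescribed Kronecker invariants. In other words, it evaluates every Hall number of the Kronecker quiver, as a finite multiple sum of non-negative terms. Hubery \cite{Hu} proved that these numbers are polynomials in $q$, and Sz\'ant\'o \cite{Sz} evaluated several families of them. Corollary~\ref{cor:ram} gives a closed formula for the number of restrictions of a partially defined map that lie in a given similarity class. This solves \cite[Problem~2.7]{R2}, which is described there as apparently open even for maps without invariant subspaces.

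The closest earlier result on flags is the point count for Hessenberg varieties of Abreu, Nigro and Ram \cite{ANR}, in terms of chromatic quasisymmetric functions. Those functions are related to LLT polynomials by Carlsson and Mellit \cite{CM}, and Gagnon \cite{Ga} realized both families using characters of $GL_n(\Fq)$. Inclusion-exclusion based on \cite{ANR,CM} offers another route to Theorem~\ref{th:krylov}. We use the Hall algebra instead, because the later sections depend on it. Our matrices $A_M$ are in the spirit of the description of LLT polynomials as matrix coefficients by Grojnowski and Haiman \cite{GH}.

\section{Enumeration of Invariant Flags}
We follow Macdonald's notation \cite{Mac}, and write $\Lambda=\bigoplus_n\Lambda^n$ for the ring of symmetric functions over $\mathbf C$. In particular $n(\alpha)=\sum_i(i-1)\alpha_i$. An operator $T$ defines a finite $\Fq[t]$-module $M_T$, and we write $F_M=F_T$ when $M\cong M_T$. Let $\aut(M)$ be the order of the automorphism group of $M$. The Hall number $g^M_{N,N'}$ counts the subobjects of $M$ that are isomorphic to $N'$ and have quotient isomorphic to $N$. Sums over objects run over isomorphism classes unless an inclusion is displayed.

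Cutting an invariant flag at one of its terms shows that, for $f,f'\in\Lambda$,
\begin{equation}\label{eq:coproduct}
\langle F_M,ff'\rangle=\sum_{N\subset M}\langle F_N,f\rangle\langle F_{M/N},f'\rangle .
\end{equation}
Also $\langle F_M,h_{\dim M}\rangle=1$.

For a monic irreducible polynomial $\pi$ of degree $d_\pi$, let $\lambda^\pi$ be the type of the $\pi$-primary part of $M$. By \cite[Prop.~2.11]{R1},
\[
F_M=\prod_\pi\tilde H_{\lambda^\pi}(x^{d_\pi};q^{d_\pi}),\qquad
\tilde H_\lambda(x;u)=u^{n(\lambda)}Q_\lambda\Big[\frac X{1-u^{-1}};u^{-1}\Big].
\]
A primary module of type $\lambda$ with residue field of order $u$ has $u^{|\lambda|+2n(\lambda)}b_\lambda(u^{-1})$ automorphisms \cite[II, (1.6)]{Mac}, where $b_\lambda=Q_\lambda/P_\lambda$. Therefore
\begin{equation}\label{eq:Phi}
\Phi_M:=\frac{\theta F_M}{\aut(M)}=\prod_\pi q^{-d_\pi n(\lambda^\pi)}P_{\lambda^\pi}(x^{d_\pi};q^{-d_\pi}).
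\end{equation}

\begin{lemma}\label{lem:Phi}
\begin{enumerate}
\item The $\Phi_M$ with $\dim M=n$ span $\Lambda^n$, and so do the $F_M$.
\item $\Phi_N\Phi_{N'}=\sum_Mg^M_{N,N'}\Phi_M$.
\item $\sum_{\dim M=n}\Phi_M=q^nh_n$.
\item If $M=(\Fq[t]/(t))^k$, then $\Phi_M=q^{-\binom k2}e_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (4) hold because the $P_\lambda$ form a basis and $P_{(1^k)}=e_k$. Part (2) is \cite[III, (3.4)]{Mac}, applied to each primary component. For (3), use $\sum_\lambda u^{n(\lambda)}P_\lambda(x;u)=\prod_i(1-x_i)^{-1}$ \cite[III.4, Ex.~1]{Mac} to get
\[
\sum_M\Phi_M=\prod_i\prod_\pi(1-x_i^{d_\pi})^{-1}=\prod_i(1-qx_i)^{-1}.\qedhere
\]
\end{proof}

\section{The Existence of a Formula}
Let $a_1,\dots,a_r$ be real numbers that are distinct modulo $\ZZ$. Write $a\le b$ if $b=a+\ell$ with $\ell\in\ZZ_{\ge0}^r$, and in that case put
\begin{align*}
S(a,b)&=\{a_i+j\mid 1\le i\le r,\ 0\le j<\ell_i\},\\
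C(a,b)&=\#\{(u,i)\mid u\in S(a,b),\ u<a_i\},\\
D(a,b)&=\#\{(u,i)\mid u\in S(a,b),\ u<b_i\}.
\end{align*}
Give the monomial $t^j\epsilon_i$ of the free module $\Fq[t]^r$ the \emph{weight} $a_i+j$. The leading monomial of a non-zero element is its monomial of largest weight. For a submodule $J$ of finite index, the leading monomials of its elements are the $t^j\epsilon_i$ with $j\ge\ell_i$, for a unique $\ell$. We call $b=a+\ell$ the \emph{leading vector} of $J$. Let $A_M(a,b)$ be the number of submodules with leading vector $b$ and quotient isomorphic to $M$.

\begin{lemma}\label{lem:groebner}
We have $\sum_MA_M(a,b)=q^{D(a,b)}$, and
\[
\sum_Mg^M_{N,N'}A_M(a,c)=\sum_{a\le b\le c}A_N(a,b)A_{N'}(b,c).
\]
\end{lemma}
\begin{proof}
Let $g_1,\dots,g_r$ be any elements with leading monomials $t^{\ell_i}\epsilon_i$. The leading monomials of the $t^jg_i$ are distinct. So the $g_i$ freely generate a submodule $J$ with leading vector $b$, and $\epsilon_i\mapsto g_i$ is an isomorphism $\Fq[t]^r\to J$ that preserves leading weights when its domain is weighted by $b$.

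By division with remainder, every $J$ with leading vector $b$ has a unique such basis in which $g_i-t^{\ell_i}\epsilon_i$ is a combination of monomials whose weights lie in $S(a,b)$ and are less than $b_i$. (This is the shifted Popov form.) The $D(a,b)$ coefficients are arbitrary, which gives the first identity. Both sides of the second count the chains $J'\subset J\subset\Fq[t]^r$ such that $\Fq[t]^r/J\cong N$, $J/J'\cong N'$, and $J'$ has leading vector $c$.
\end{proof}

Given $v_1,\dots,v_r\in V$, list the vectors $T^jv_i$ in increasing order of their weights $a_i+j$, and select those that are not in the span of their predecessors. The set of selected weights is the \emph{rank profile} of the tuple. When $|S(a,b)|=n$, let $\kappa^T(a,b)$ count the tuples with rank profile $S(a,b)$. The vector $T^jv_i$ is rejected exactly when $t^j\epsilon_i$ is a leading monomial in the kernel of the map $\Fq[t]^r\to M_T$, $\epsilon_i\mapsto v_i$. Hence
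\begin{equation}\label{eq:kappaA}
\kappa^T(a,b)=\aut(M_T)A_{M_T}(a,b).
\end{equation}

The next lemma uses the Fourier transform on matrices, in the manner of Springer \cite{Sp}.

\begin{lemma}\label{lem:fourier}
Let $\mathfrak s\subset M_n(\Fq)$ be a subspace containing all upper triangular matrices, and let $B\in M_n(\Fq)$. There is an $f\in\Lambda^n$ such that, for every $T\in M_n(\Fq)$,
\[
\#\{g\in GL_n(\Fq)\mid g^{-1}Tg\in B+\mathfrak s\}=\langle F_T,f\rangle.
\]
\end{lemma}
\begin{proof}
Fix a non-trivial additive character $\psi$ of $\Fq$. Let $\mathcal U$ be the span of the functions $T\mapsto\sum_g\psi(\tr(g^{-1}TgY))$ with $Y$ nilpotent. Such a function depends only on the class of $Y$, so $\dim\mathcal U$ is at most the number of partitions of $n$.

The indicator function of $B+\mathfrak s$ is a linear combination of the characters $\psi(\tr(\,\cdot\,Y))$ with $Y$ orthogonal to $\mathfrak s$ for the trace form. These $Y$ are strictly upper triangular, so the count in the lemma belongs to $\mathcal U$. Taking $B=0$ and $\mathfrak s$ to be a space of block upper triangular matrices, we see that $X^T_\alpha=\langle F_T,h_\alpha\rangle$ belongs to $\mathcal U$ for each partition $\alpha$ of $n$. These functions are linearly independent by Lemma~\ref{lem:Phi}(1), so they span $\mathcal U$.
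\end{proof}

\begin{proposition}\label{prop:exists}
For $a\le b$ there is a symmetric function $G_{a,b}$ of degree $|S(a,b)|$ such that $A_M(a,b)=\langle\Phi_M,G_{a,b}\rangle$ for all $M$.
\end{proposition}
\begin{proof}
Write $S=S(a,b)$. We may assume that $M=M_T$ has dimension $n=|S|$. For a basis $(w_u)_{u\in S}$ of $V$, let $V_{<u}$ be the span of the $w_{u'}$ with $u'<u$, and set $w_u=0$ for $u\notin S$. Call the basis \emph{adapted} if
\[
Tw_u\in w_{u+1}+V_{<u+1}\qquad\text{for all }u\in S.
\]
This implies $TV_{<u}\subset V_{<u+1}$ for all real $u$. It is a condition of the kind in Lemma~\ref{lem:fourier}, with $\mathfrak s$ supported on the positions $(u',u)$ such that $u'<u+1$.

Count the pairs consisting of an adapted basis and a tuple with $v_i\in w_{a_i}+V_{<a_i}$ for all $i$. Each adapted basis occurs in $q^{C(a,b)}$ pairs. In any pair, induction gives $T^jv_i\in w_{a_i+j}+V_{<a_i+j}$ for all $j\geq 0$. So the tuple has rank profile $S$, and the basis differs from the basis of selected vectors by an upper unitriangular matrix. Conversely, if a tuple has rank profile $S$, then its selected vectors form an adapted basis paired with it, and so do all their unitriangular transforms. Thus $q^{\binom n2}\kappa^T(a,b)$ is $q^{C(a,b)}$ times the number of adapted bases.

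By Lemma~\ref{lem:fourier}, $\kappa^T(a,b)=\langle F_T,f\rangle$ for some $f$ independent of $T$. In view of \eqref{eq:Phi} and \eqref{eq:kappaA}, we may take $G_{a,b}=\theta^{-1}f$.
\end{proof}

\section{Proof of the Main Theorem}
We prove the following result at the same time.

\begin{theorem}\label{th:krylov}
If $S=S(a,b)$ has $n$ elements, then
\[
\kappa^T(a,b)=q^{C(a,b)}\langle F_T,\theta L_S\rangle.
\]
\end{theorem}

\subsection*{The proof strategy}
Summing $A_M(a,b)$ over all $M$ is easy by Lemma~\ref{lem:groebner}, and on the side of symmetric functions it produces $h_n$. Products of such sums therefore give every monomial coefficient of $G_{a,b}$. It then remains to compare tuples with flags.

\begin{claim}\label{claim:1}
$G_{a,b}=q^{C(a,b)}L_{S(a,b)}$.
\end{claim}
\begin{claim}\label{claim:2}
Number the segments of $\mm$ as in the introduction, and put $a_i=s_i+\frac i{r+1}$ and $\ell_i=|\Delta_i|$. Then $\kappa^T(a,b)=q^{C(a,b)}\gamma_\mm\,\sigma^T(\mm)$.
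\end{claim}

Claim~\ref{claim:1} and \eqref{eq:kappaA} give Theorem~\ref{th:krylov}. Claim~\ref{claim:2} then gives the Main Theorem.

\subsection*{Proof of Claim~\ref{claim:1}}
Let $S=S(a,b)$, and let $(\alpha_1,\dots,\alpha_k)$ be a weak composition of $n=|S|$. The coefficient of $x^\alpha$ in $G_{a,b}$ is $\langle h_\alpha,G_{a,b}\rangle$. By Lemmas~\ref{lem:Phi} and~\ref{lem:groebner} and Proposition~\ref{prop:exists},
\begin{align*}
q^n\langle h_\alpha,G_{a,b}\rangle&=\sum_{\dim M_j=\alpha_j}\langle\Phi_{M_1}\dotsm\Phi_{M_k},G_{a,b}\rangle\\
&=\sum_{a=c^0\le\dots\le c^k=b}q^{D(c^0,c^1)+\dots+D(c^{k-1},c^k)},
\end{align*}
where the last sum is restricted by $|S(c^{j-1},c^j)|=\alpha_j$. Setting $f=j$ on $S(c^{j-1},c^j)$ identifies these chains with the fillings of $S$ of content $\alpha$. The exponent of $q$ counts the pairs $(u,i)$ with $u\in S$ and $u<c_i^{f(u)}$.

All $n$ pairs with $u\equiv a_i\pmod\ZZ$ are counted. For any other pair, let $u'$ be the number in $(u-1,u)$ that is congruent to $a_i$. Then $u<c_i^{f(u)}$ if and only if $u'<c_i^{f(u)}$. This happens in two mutually exclusive ways. Either $u'<a_i$, which is equivalent to $u<a_i$, or else $u'\in S$ and $f(u')\le f(u)$. The exponent is therefore $n+C(a,b)+\coinv(f)$, as required.\qed

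\subsection*{Proof of Claim~\ref{claim:2}}
Let $N_\Delta$ be the graded $\Fq[t]$-module formed by one Jordan chain on the segment $\Delta$, and let $N_\mm=\bigoplus_iN_{\Delta_i}$.

Suppose that $(v_i)$ has rank profile $S=S(a,b)$. Let $W_k$ be spanned by the $T^jv_i$ with $s_i+j\le k$, that is, by the vectors of weight less than $k+1$. This is a Hessenberg flag, and the selected vectors with $s_i+j=k$ give a basis of $W_k/W_{k-1}$. The vector $T^{\ell_i}v_i$ is a combination of selected vectors of weight less than $s_i'+1+\frac i{r+1}$. None of these has weight above $s'_i+1$, because $s'_{i'}\le s'_i$ for $i'<i$. Hence $T^{\ell_i}v_i\in W_{s_i'}$. So the classes of the $v_i$ in $W_{s_i}/W_{s_i-1}$ define an isomorphism $N_\mm\to\gr V$.

Conversely, take a Hessenberg flag, an isomorphism $N_\mm\to\gr V$, and lifts $v_i\in W_{s_i}$ of the images of the generators. The $T^jv_i$ with $j<\ell_i$ and $s_i+j\le k$ form a basis of $W_k$, while $T^jv_i\in W_{s_i+j-1}$ for $j\ge\ell_i$. So the tuple has rank profile $S$, and it recovers both the flag and the isomorphism. Therefore
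\[
\kappa^T(a,b)=\sigma^T(\mm)\aut(N_\mm)\,q^{\sum_j\dim W_{s_j-1}},
\]
where the exponent depends only on $\mm$.

Let $\eta$ be the number of pairs $i<j$ with $s_j\in\Delta_i$. By definition, $C(a,b)=\eta+\sum_j\dim W_{s_j-1}$. The space of degree-preserving maps $N_{\Delta_j}\to N_{\Delta_i}$ has dimension one if $s_i\le s_j\le s_i'\le s_j'$, and is zero otherwise. For $\Delta_i\ne\Delta_j$, these inequalities hold exactly when $i<j$ and $s_j\in\Delta_i$. Thus the automorphism group of $N_\mm$ is block triangular, with a diagonal block $GL_k(\Fq)$ for each segment of multiplicity $k$. Since $|GL_k(\Fq)|=q^{\binom k2}\prod_{j=1}^k(q^j-1)$, we get $\aut(N_\mm)=q^\eta\gamma_\mm$.\qed

\section{Two-Sided Profiles}
For a subspace $W\subset V$ and $k\ge0$, put
\[
W_k=W+TW+\dots+T^kW,\qquad W_{-k}=W\cap T^{-1}W\cap\dots\cap T^{-k}W,
\]
where negative powers denote preimages. The \emph{core} $\bigcap_kW_k$ and the \emph{hull} $\bigcup_kW_k$ are invariant. The $W_k$ induce a Hessenberg flag on the hull modulo the core, and we call its type the \emph{type of $W$}.

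\begin{corollary}\label{cor:subspaces}
Every segment in the type of a subspace contains $0$ and $1$. Let $\mm$ be a multiset of such segments, of total size $n-i-j$. The number of subspaces of type $\mm$ with core of dimension $i$ and hull of codimension $j$ is $\langle F_T,h_ih_j\,\theta L_\mm\rangle/\gamma_\mm$.
\end{corollary}
\begin{proof}
In any Hessenberg flag, the map $W_k/W_{k-1}\to W_{k+1}/W_k$ is onto if and only if $W_{k+1}=W_k+TW_k$. It is injective if and only if $W_{k-1}=W_k\cap T^{-1}W_k$. So the flag arises from its term $W_0$ exactly when no segment begins after $0$ or ends before $1$. Now apply the Main Theorem to the hull modulo the core, and sum over cores and hulls using \eqref{eq:coproduct}.
\end{proof}

If the segments are $[s_k,s'_k]$, let $\alpha$ and $\beta$ be the partitions with parts $1-s_k$ and $s_k'$ respectively. They have the same number of parts, and for $k\ge1$,
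\[
\dim W_{1-k}/W_{-k}=\alpha'_k,\qquad\dim W_k/W_{k-1}=\beta'_k.
\]
We call $(\alpha,\beta)$ the \emph{two-sided profile} of $W$.

\begin{example}
Let $n=6$, and let $T$ have irreducible characteristic polynomial, so that $F_T=p_6$. The two-sided profile $((2,1),(2,1))$ comes from the types $\{[0,1],[-1,2]\}$ and $\{[-1,1],[0,2]\}$. The corresponding functions $L_\mm$ are $q^4s_6+q^3s_{51}+q^2s_{42}$ and $q^3s_6+q^2s_{51}+qs_{42}+qs_{33}$. So these types occur $q^3(q^6-1)/(q-1)$ and $q^2(q^6-1)/(q-1)$ times.
\end{example}

The sum over all types with a given two-sided profile has a closed form. For a Laurent polynomial $\phi$ in $z_1,\dots,z_r$ and $\alpha\in\ZZ^r$, put
\[
\RR(\phi)=\sum_{w\in S_r}w\Big(\phi\prod_{i<j}\frac{z_i-qz_j}{z_i-z_j}\Big),\qquad R_\alpha=\RR(z^\alpha),\qquad y_\alpha=q^{-n(\alpha)}R_\alpha.
\]
The $R_\lambda$ with $\lambda$ weakly decreasing form a basis of the symmetric Laurent polynomials. If $\lambda$ has $r$ positive parts, then $Q_\lambda(z;q)=(1-q)^rR_\lambda$ \cite[III.1--2]{Mac}. We write $[R_\lambda]$ and $[y_\lambda]$ for coefficients in these bases.

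The map $\RR$ kills $(z_{i+1}-qz_i)\phi$ whenever $\phi$ is symmetric in $z_i$ and $z_{i+1}$. Induction on $d>0$ gives the usual straightening rule for two adjacent entries (see \cite[III.2, Ex.~2]{Mac}):
\begin{equation}\label{eq:straighten}
y_{(\dots,c,c+d,\dots)}=\sum_{0\le j\le d/2}\xi_j\,y_{(\dots,c+d-j,c+j,\dots)}.
\end{equation}
Here $\xi_0=q^{1-d}$, $\xi_j=(q^2-1)q^{2j-d-1}$ for $0<j<d/2$, and $\xi_{d/2}=1-q^{-1}$ if $d$ is even.

For weakly decreasing $\lambda\in\ZZ^r$, let $E(\lambda)$ be $\Fq[t]^r$, filtered by the degree $\deg t^j\epsilon_i=\lambda_i+j$. Take the weights $a_i=\lambda_i+\frac1{i+1}$. By the proof of Lemma~\ref{lem:groebner}, a submodule with leading vector $b$, with its induced filtration, is isomorphic to $E(\mu)$, where $\mu$ is the decreasing rearrangement of $(\lfloor b_i\rfloor)$. Let $B_M(\lambda,\mu)$ count the submodules of $E(\lambda)$ that are isomorphic to $E(\mu)$ and have quotient isomorphic to $M$.

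These numbers are the multiplicities of Hecke modifications on the projective line. The next result makes explicit the Hecke action studied by Kapranov \cite{Ka}; special cases were computed by Alvarenga and Mo\c co \cite{AM}.

\begin{proposition}\label{prop:hecke}
$\Phi_M(z_1,\dots,z_r)\,y_\lambda=\sum_\mu B_M(\lambda,\mu)\,y_\mu$.
\end{proposition}
\begin{proof}
Each $B_M(\lambda,\mu)$ is a sum of numbers $A_M(a,b)$. By Proposition~\ref{prop:exists}, the operator $y_\lambda\mapsto\sum_\mu B_M(\lambda,\mu)y_\mu$ therefore depends linearly on $\Phi_M$. Counting chains of submodules as in Lemma~\ref{lem:groebner}, and using Lemma~\ref{lem:Phi}(1) and (2), shows that this linear map on $\Lambda$ is a ring homomorphism. By Lemma~\ref{lem:Phi}(4), it suffices to treat $M=(\Fq[t]/(t))^k$.

Submodules with this quotient correspond to subspaces of codimension $k$ in $\Fq^r$. Their leading vectors are $a+1_I$, where $1_I$ is the indicator vector of a $k$-element set $I$. Since $a_1>\dots>a_r$, reduced echelon form shows that $q^{e(I)}$ of them have leading vector $a+1_I$, where
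\[
e(I)=\#\{(j,i)\mid j<i,\ j\notin I,\ i\in I\}=n(1_I)-\tbinom k2.
\]
On the other hand, $e_kR_\lambda=\sum_IR_{\lambda+1_I}$, so $q^{-\binom k2}e_ky_\lambda=\sum_Iq^{e(I)}y_{\lambda+1_I}$. By the case $d=1$ of \eqref{eq:straighten}, sorting $\lambda+1_I$ does not change $y_{\lambda+1_I}$.
\end{proof}

\begin{theorem}\label{th:twosided}
Let $\alpha$ and $\beta$ be partitions with $r\geq1$ parts each, and let $i+j+|\alpha|+|\beta|=n$. Choose an integer $c>\alpha_1$, and put $\lambda_k=c-\alpha_{r+1-k}$ and $\mu_k=c+\beta_k$ for $1\le k\le r$. The number of subspaces with two-sided profile $(\alpha,\beta)$, core of dimension $i$ and hull of codimension $j$ is
\[
(-1)^{|\alpha|+|\beta|}\,\frac{q^{n(\alpha)+n(\beta)-\binom r2}}{\gamma_\alpha}\,\big\langle F_T,\;h_ih_j\,\omega P_{\mu/\lambda}(x;q)\big\rangle.
\]
\end{theorem}
\begin{proof}
By \eqref{eq:coproduct} we may assume that $i=j=0$. Subtract $c-1$ from every entry of $\lambda$ and $\mu$ to get $\bar\lambda$, with entries at most $0$, and $\bar\mu$, with entries at least $2$. Let $E=E(\bar\lambda)$, with filtration $(E_k)$. For any surjection $\pi:E\to M_T$ whose kernel is isomorphic to $E(\nu)$,
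\begin{equation}\label{eq:dims}
\dim\pi(E_k)/\pi(E_{k-1})=\#\{l\mid\bar\lambda_l\le k\}-\#\{l\mid\nu_l\le k\}.
\end{equation}

Suppose that $\nu=\bar\mu$, and put $W=\pi(E_0)$. Since $E_0$ contains the generators, $\pi(E_k)=W_k$ for $k\ge0$. Since $\pi$ is injective on $E_1$ and $E_{k-1}=E_k\cap t^{-1}E_k$, the same holds for $k<0$. By \eqref{eq:dims}, $W$ is one of the subspaces to be counted. Conversely, given such a $W$, lifting the generators of the Jordan chains in $\gr V$ gives a surjection with $\pi(E_k)=W_k$ for all $k$. Then \eqref{eq:dims} forces $\nu=\bar\mu$.

Two surjections giving the same $W$ are both bijective from $E_k$ to $W_k$ for $k\le0$. Hence they differ by a unique filtered automorphism of $E$. Block triangularity gives
\[
\aut(E)=\gamma_\alpha\,q^{\sum_{k<l}(\alpha_k-\alpha_l+1)}.
\]
So the required number is $\aut(M_T)B_{M_T}(\lambda,\mu)/\aut(E)$.

Let $\langle\,,\rangle_q$ be the scalar product for which the $P_\nu(x;q)$ and $Q_\nu(x;q)$ are dual. Then $[R_\mu](\theta F_T\cdot R_\lambda)=\langle\theta F_T\cdot Q_\lambda,P_\mu\rangle_q=\langle\theta F_T,P_{\mu/\lambda}\rangle_q$. Evaluating on power sums shows that $\langle\theta f,f'\rangle_q=(-1)^n\langle f,\omega f'\rangle$ in degree $n$. Proposition~\ref{prop:hecke} now gives
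\[
\aut(M_T)B_{M_T}(\lambda,\mu)=(-1)^nq^{n(\mu)-n(\lambda)}\langle F_T,\omega P_{\mu/\lambda}\rangle.
\]
Finally, $n(\mu)-n(\lambda)-\sum_{k<l}(\alpha_k-\alpha_l)=n(\alpha)+n(\beta)$.
\end{proof}

\begin{remark}
For $\alpha=(1^m)$ one has $P_{\mu/\lambda}=(-1)^m\gamma_\alpha P_{\beta+(1^m)}$. Thus the number of splitting subspaces is $(-1)^{m(d-1)}q^{(d-1)\binom m2}\langle F_T,\omega P_{(d^m)}\rangle$, as in \cite{R1}. To recover \eqref{eq:PR}, insert the Pieri rule $e_je_{2m-j}=\sum_s{2s\brack j-m+s}_qP_{(2^{m-s}1^{2s})}$ into $\sum_j(-1)^jq^{\binom{m-j+1}2}e_je_{2m-j}$. The $q$-binomial theorem kills the terms with $s>0$, leaving $(-1)^mP_{(2^m)}$.
\end{remark}

\section{Split Operators}
If $T$ has $n$ distinct eigenvalues in $\Fq$, then $F_T=p_1^n$. The Main Theorem becomes
\[
\sigma^T(\mm)=\frac{(q-1)^n}{\gamma_\mm}\sum_fq^{\coinv(f)},
\]
summed over the bijective fillings $f:S\to\{1,\dots,n\}$. For $m$ copies of $[1,2]$, these fillings are chord diagrams with numbered chords, which is the setting of the Touchard-Riordan formula in \cite{PR}.

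We now decide when $\sigma^T(\mm)$ is non-zero. For segments with a common left endpoint, the criterion below is that of Rosenbrock \cite{Ro}. For widely separated segments it is the known criterion for Hermite indices (see \cite{Za}).

\begin{theorem}\label{th:exist}
Let $\nu$ be the partition formed by the degrees of the invariant factors of $T$. If $\sigma^T(\mm)>0$, then $\nu$ dominates the partition formed by the sizes of the segments of $\mm$. The converse holds if the characteristic polynomial of $T$ splits over $\Fq$.
\end{theorem}
\begin{proof}
Take $a$, $b$ and $\ell$ as in Claim~\ref{claim:2}. By that claim and the proof of Lemma~\ref{lem:groebner}, $\sigma^T(\mm)>0$ if and only if $M_T$ is the cokernel of an $r\times r$ polynomial matrix $Y$ such that $\deg Y_{ii}=\ell_i$ and $\deg Y_{ij}<b_j-a_i$ for $i\ne j$.

The principal minor of such a $Y$ on an index set $I$ has degree exactly $\sum_{i\in I}\ell_i$. The greatest common divisor of the $k\times k$ minors has degree $\nu_r+\dots+\nu_{r-k+1}$. So this sum is at most the sum of the $k$ smallest $\ell_i$, with equality for $k=r$. This is the dominance condition.

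For the converse, renumber so that $a_1<\dots<a_r$, and choose new weights with $a'_{i+1}>a'_i+\ell_i+1$. For these weights $L_S=h_{\ell_1}\dotsm h_{\ell_r}$. So $A_{M_T}(a',a'+\ell)$ is a positive multiple of the coefficient of $x^\ell$ in $\Phi_{M_T}$. By the tableau formula \cite[III, (5.11$'$)]{Mac}, $P_\lambda(x;q^{-1})$ has non-negative coefficients and the same monomials as $s_\lambda$. As $\nu=\sum_\pi\lambda^\pi$, the product $\prod_\pi s_{\lambda^\pi}$ contains $s_\nu$, and hence contains $x^\ell$. By \eqref{eq:Phi}, there is a matrix $Y$ for the weights $a'$, and it is upper triangular.

Working through the columns from left to right, subtract multiples of row $j$ from the rows above it to achieve $\deg Y_{ij}<\ell_j$ for $i<j$. The cokernel is unchanged up to isomorphism, and $\ell_j<b_j-a_i$.
\end{proof}

The splitting hypothesis cannot be dropped. For example, a flag of type $\{[1,1],[2,2]\}$ is an invariant line in a plane.

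\section{The Enumeration of Subpencils}\label{sec:pencils}
A \emph{pencil} is a pair of linear maps $U\rightrightarrows V$ between finite-dimensional spaces. A subpencil is a pair of subspaces $U'\subset U$, $V'\subset V$ such that both maps send $U'$ into $V'$. For instance, a splitting subspace $W$ gives the subpencil $(W+\dots+T^{d-2}W,V)$ of the pair $(\mathrm{id},T)$. We now find $g^Z_{X,Y}$ for all pencils $X,Y,Z$, by combining Proposition~\ref{prop:hecke} with Hall algebra methods from \cite{Ka,BK,Sz}.

We use the equivalence between the bounded derived categories of pencils and of coherent sheaves on $\mathbf P^1$ (see \cite{BS}), which sends $X$ to $H^0(X(-1))\rightrightarrows H^0(X)$. Under it, the pencils are the objects
\[
E\oplus M\oplus K[1].
\]
Here $E$ is a sum of line bundles of degree at least $0$, $M$ is a torsion sheaf, and $K$ is a sum of line bundles of negative degree. The bundles encode the Kronecker minimal indices, and $M$ encodes the elementary divisors. This pencil has
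\[
\aut(E)\aut(M)\aut(K)\,|\Hom(E,M)|\,|\Ext^1(E\oplus M,K)|
\]
automorphisms. Write $\OO(-\lambda)=\bigoplus_i\OO(-\lambda_i)$; its automorphisms are the filtered automorphisms of $E(\lambda)$.

For sheaves or for pencils, let $p^Z_{X,Y}$ be the proportion of elements of $\Ext^1(X,Y)$ with middle term $Z$. Riedtmann's formula \cite{Ri} states that
\begin{equation}\label{eq:riedtmann}
g^Z_{X,Y}=\frac{|\Ext^1(X,Y)|}{|\Hom(X,Y)|}\,\frac{\aut(Z)}{\aut(X)\aut(Y)}\;p^Z_{X,Y}.
\end{equation}
So it is enough to find $p^Z_{X,Y}$. By \eqref{eq:riedtmann}, the product $X*Y=\sum_Zp^Z_{X,Y}Z$ is the Hall product, in a rescaled basis and twisted by the Euler form. It is therefore associative.

For three torsion sheaves, the Hall number is a product of classical Hall polynomials. Two more families are needed. Define $\Phi_M$ for a torsion sheaf by \eqref{eq:Phi}, with $\infty$ included as a point of degree one.

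\begin{lemma}\label{lem:sheaves}
For weakly decreasing integer vectors $\lambda,\mu,\nu$ of the appropriate lengths and every torsion sheaf $M$,
\[
g^{\OO(-\lambda)}_{M,\OO(-\mu)}=[y_\mu](\Phi_My_\lambda),\qquad
p^{\OO(-\nu)}_{\OO(-\lambda),\OO(-\mu)}=[y_\nu]\,y_{(\lambda,\mu)},
\]
where $(\lambda,\mu)$ denotes concatenation.
\end{lemma}
\begin{proof}
The sections of $\OO(-\lambda)$ over the affine line, filtered by order of pole at $\infty$, form $E(\lambda)$. So the first formula is Proposition~\ref{prop:hecke} when $M$ is supported away from $\infty$. It follows for $M$ supported at $\infty$ by the change of coordinate $t\mapsto1/t$. In general $M$ is a direct sum of one sheaf of each kind. A subsheaf with quotient $M$ then lies in a unique intermediate subsheaf with quotient the first summand, and $\Phi_M$ factors in the same way.

For the second formula, note that $\OO(-\lambda)=\OO(-\lambda_1)*\dots*\OO(-\lambda_r)$, since the relevant extensions split. By \cite[Theorem~13]{BK}, for $d>0$ the extensions of $\OO(-c)$ by $\OO(-c-d)$ are the bundles $\OO(-c-d+j)\oplus\OO(-c-j)$ with $0\le j\le d/2$. The Hall number is $q^{d+1}$ for $j=0$ and $(q^2-1)q^{d-1}$ otherwise. By \eqref{eq:riedtmann}, the corresponding proportions are the numbers $\xi_j$ in \eqref{eq:straighten}. Thus the products $\OO(-\alpha_1)*\dots*\OO(-\alpha_r)$ obey the same straightening rule as the $y_\alpha$. Straightening terminates, because each step lowers $n(\alpha)$ and keeps the entries in a bounded range.
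\end{proof}

In the next theorem the letters $E,K,I$ denote vector bundles and $M,N$ denote torsion sheaves.

\begin{theorem}\label{th:pencil}
Let $X=E\oplus M\oplus K[1]$, $Y=E'\oplus M'\oplus K'[1]$ and $Z=E''\oplus M''\oplus K''[1]$ be pencils. Then $g^Z_{X,Y}$ is given by \eqref{eq:riedtmann} with
\[
p^Z_{X,Y}=\sum c_1c_2c_3\;p^{E''}_{E,E_2}\;p^{M_4}_{M_2,M_1}\;p^{M''}_{M_4,M_3}\;p^{K''}_{K_2,K'},
\]
the sum being over $E_1,E_2,K_1,K_2,M_1,\dots,M_4$, where
\begin{align*}
c_1&=\frac1{|\Hom(K,E')|}\sum_{I,I'}g^K_{I,K_1}\aut(I)\,g^{I'}_{M_1,I}\,g^{E'}_{E_1,I'},\\
c_2&=\frac1{|\Ext^1(M_2,E_1)|}\sum_Ng^M_{N,M_2}\,p^{E_2}_{N,E_1},\\
c_3&=\frac1{|\Hom(K_1,M')|}\sum_Ng^{M'}_{M_3,N}\aut(N)\,g^{K_1}_{N,K_2}.
\end{align*}
Only finitely many terms are non-zero. Up to the conversion \eqref{eq:riedtmann}, each factor $g$ or $p$ is either a product of classical Hall polynomials or one of the coefficients in Lemma~\ref{lem:sheaves}.
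\end{theorem}
\begin{proof}
The groups $\Ext^1(E,M)$, $\Ext^1(E,K[1])$ and $\Ext^1(M,K[1])$ vanish, so every pencil is the $*$-product of its three parts. Hence
\[
X*Y=E*M*(K[1]*E')*M'*K'[1].
\]
We claim that
\begin{align*}
K[1]*E'&=\sum c_1\,E_1*M_1*K_1[1],\\
M*E_1&=\sum c_2\,E_2*M_2,\\
K_1[1]*M'&=\sum c_3\,M_3*K_2[1].
\end{align*}
Each is a finite sum, as the extension groups are finite. Substituting them in turn gives
\[
X*Y=\sum c_1c_2c_3\,(E*E_2)*(M_2*M_1*M_3)*(K_2[1]*K'[1]),
\]
which is the theorem.

An element of $\Ext^1(K[1],E')$ is a map $f:K\to E'$. Its middle term is the cone $\operatorname{coker}f\oplus(\ker f)[1]$. To specify $f$, choose its kernel $K_1$, with quotient bundle $I$; the saturation $I'\subset E'$ of its image, with quotient bundle $E_1$; the image inside $I'$, with torsion quotient $M_1$; and an isomorphism from $I$ to the image. The cokernel is then $E_1\oplus M_1$. This gives $c_1$. In the same way, a map $K_1\to M'$ is specified by its kernel $K_2$, its image $N$ and an automorphism of $N$. This gives $c_3$.

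In an extension of $M$ by $E_1$, the torsion subsheaf of the middle term maps isomorphically onto a subsheaf $M_2\subset M$. The extension is the pullback of an extension of $N=M/M_2$ by $E_1$ whose middle term $E_2$ is a bundle. Conversely, every such pullback has torsion $M_2$ and middle term $E_2\oplus M_2$. Since $\Hom(M_2,E_1)=0$, the sequence
\[
0\to\Ext^1(N,E_1)\to\Ext^1(M,E_1)\to\Ext^1(M_2,E_1)\to0
\]
is exact. This gives $c_2$.
\end{proof}

We finish with Ram's problem. Let $T:W\to V$ be a linear map defined on a subspace $W\subset V$. Put $W^0=V$, $W^1=W$ and $W^{j+1}=W^j\cap T^{-1}W^j$ for $j\geq1$. The numbers $\lambda_j=\dim W^{j-1}/W^j$ form a partition, and $T$ makes $\bigcap_jW^j$ into an $\Fq[t]$-module $M$. The pair $(\lambda,M)$ is a complete similarity invariant \cite[Theorem~2.2]{R2}. Indeed, $T$ is the direct sum of $M$ and one shift $\Fq^{l-1}\to\Fq^l$ for each part $l$ of $\lambda'$.

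\begin{corollary}\label{cor:ram}
Let $T$ have invariants $(\lambda,M)$, and suppose that $k=\mu_1-\lambda_1\ge0$. Put $F_{M/M'}=\sum_Ng^M_{M',N}F_N$. The number of subspaces $U\subset W$ such that $T|_U:U\to V$ has invariants $(\mu,M')$ is
\[
\frac{q^{n(\mu')-n(\lambda')-k\lambda_1}}{|GL_k(\Fq)|}\,[R_{\mu'}]\,\RR\Big((\theta F_{M/M'})(z_1,\dots,z_k)\prod_{i=1}^{\lambda_1}z_{k+i}^{\lambda'_i}\Big),
\]
where $\RR$ is taken in $\mu_1$ variables. For $M=M'=0$, the coefficient appearing here is $[R_{\mu'}]R_{(0^k,\lambda')}$.
\end{corollary}
\begin{proof}
The transposes of $T$ and of the inclusion form a pencil $V^*\rightrightarrows W^*$, isomorphic to $Z=M\oplus\OO(-\lambda')[1]$. The subspaces to be counted have codimension $k$ in $W$. By taking annihilators, they correspond to the subpencils $\OO^k\subset Z$ with quotient $X=M'\oplus\OO(-\mu')[1]$. A map of pencils is injective exactly when its cone is a pencil. So we must count the maps $\OO^k\to Z$ with cone $X$, and divide by $|GL_k(\Fq)|$.

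There are $q^{k\dim W}$ maps in all, and $\dim W=|\lambda|-\lambda_1+\dim M$. After a twist by $\OO(-1)$, the objects $\OO^k[1]$, $Z$ and $X$ are all pencils. By Theorem~\ref{th:pencil} and Lemma~\ref{lem:sheaves}, the proportion of maps with cone $X$ is
\[
q^{-k\dim M}\sum_Ng^M_{M',N}\sum_\rho\aut(N)B_N(0^k,\rho)\,[y_{\mu'}]\,y_{(\rho,\lambda')}.
\]
In $k$ variables, Proposition~\ref{prop:hecke} reads
\[
\sum_\rho\aut(N)B_N(0^k,\rho)\,q^{-n(\rho)}\RR(z^\rho)=\RR(\theta F_N).
\]
Symmetrizing first over $z_1,\dots,z_k$ shows that $\RR(\phi\prod_iz_{k+i}^{\lambda'_i})$ depends on $\phi(z_1,\dots,z_k)$ only through $\RR(\phi)$. Since $n((\rho,\lambda'))=n(\rho)+n(\lambda')+k|\lambda|$, the sum over $\rho$ equals
\[
q^{n(\mu')-n(\lambda')-k|\lambda|}\,[R_{\mu'}]\,\RR\Big((\theta F_N)(z_1,\dots,z_k)\prod_iz_{k+i}^{\lambda'_i}\Big).
\]
Summing over $N$ and collecting powers of $q$ gives the formula.
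\end{proof}

\begin{thebibliography}{99}
\bibitem{ANR} A. Abreu, A. Nigro and S. Ram, \emph{Counting points on Hessenberg varieties over finite fields}, arXiv:2411.05096.
\bibitem{AM} R. Alvarenga and L. Mo\c co, \emph{Hall algebras and Hecke modifications of vector bundles}, arXiv:2506.00186.
\bibitem{BK} P. Baumann and C. Kassel, \emph{The Hall algebra of the category of coherent sheaves on the projective line}, J. Reine Angew. Math. 533 (2001).
\bibitem{BCRR} E. A. Bender, R. Coley, D. P. Robbins and H. Rumsey, \emph{Enumeration of subspaces by dimension sequence}, J. Combin. Theory Ser. A 59 (1992).
\bibitem{BS} I. Burban and O. Schiffmann, \emph{Two descriptions of the quantum affine algebra $U_v(\widehat{\mathfrak{sl}}_2)$ via Hall algebra approach}, Glasg. Math. J. 54 (2012).
\bibitem{CM} E. Carlsson and A. Mellit, \emph{A proof of the shuffle conjecture}, J. Amer. Math. Soc. 31 (2018).
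\bibitem{Ga} L. Gagnon, \emph{A unipotent realization of the chromatic quasisymmetric function}, Algebra Number Theory 18 (2024).
\bibitem{GH} I. Grojnowski and M. Haiman, \emph{Affine Hecke algebras and positivity of LLT and Macdonald polynomials}, preprint, 2007.
\bibitem{HHL} J. Haglund, M. Haiman and N. Loehr, \emph{A combinatorial formula for Macdonald polynomials}, J. Amer. Math. Soc. 18 (2005).
\bibitem{Hu} A. Hubery, \emph{Hall polynomials for affine quivers}, Represent. Theory 14 (2010).
\bibitem{Ka} M. Kapranov, \emph{Eisenstein series and quantum affine algebras}, J. Math. Sci. 84 (1997).
\bibitem{LLT} A. Lascoux, B. Leclerc and J.-Y. Thibon, \emph{Ribbon tableaux, Hall-Littlewood functions, quantum affine algebras, and unipotent varieties}, J. Math. Phys. 38 (1997).
\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
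\bibitem{PR} A. Prasad and S. Ram, \emph{Splitting subspaces and a finite field interpretation of the Touchard-Riordan formula}, arXiv:2205.11076.
\bibitem{R1} S. Ram, \emph{Subspace profiles over finite fields and $q$-Whittaker expansions of symmetric functions}, arXiv:2309.16607.
\bibitem{R2} S. Ram, \emph{Enumerating matrices with prescribed entries in an adjoint orbit}, arXiv:2606.27497.
\bibitem{Ri} C. Riedtmann, \emph{Lie algebras generated by indecomposables}, J. Algebra 170 (1994).
\bibitem{Ro} H. H. Rosenbrock, \emph{State-space and multivariable theory}, Nelson, 1970.
\bibitem{Sp} T. A. Springer, \emph{Trigonometric sums, Green functions of finite groups and representations of Weyl groups}, Invent. Math. 36 (1976).
\bibitem{Sz} C. Sz\'ant\'o, \emph{Hall numbers and the composition algebra of the Kronecker algebra}, Algebr. Represent. Theory 9 (2006).
\bibitem{Za} I. Zaballa, \emph{Controllability and Hermite indices of matrix pairs}, Internat. J. Control 68 (1997).
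\end{thebibliography}
\end{document}
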